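# Every Three-Flavor Oscillation Pattern from One Flavor-Blind Bulk Neutrino

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dienes and Sarcevic showed that a flavor-diagonal brane with a flavor-blind coupling to one bulk neutrino can generate sizable flavor oscillations. In their examples much of the probability is lost to the bulk. We prove that, with complex brane masses, the same mechanism generates every nondegenerate three-flavor pattern: any mixing angles, any CP phase and any mass splittings. The agreement is uniform in the baseline, and the loss is arbitrarily small. A flavor-neutral bulk Majorana mass is needed exactly when the pattern violates CP. For lepton-number-conserving bulks with arbitrary couplings, we also find the asymptotically optimal leakage and bound the Jarlskog invariant by the square of the leakage.

---

Neutrino oscillations have become a precision subject. Two mass splittings and three mixing angles are measured, and the data are beginning to constrain the CP phase [1]. No oscillation into sterile states has been established. An explanation of why leptons mix more strongly than quarks must therefore do more than produce large angles. It must yield the full three-flavor pattern while keeping nearly all of the probability among the active flavors.

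One proposal uses the fact that gauge singlets can propagate in a large extra dimension [2,3]. Dienes and Sarcevic [4] coupled one such fermion, with equal strength, to three brane neutrinos with diagonal Majorana masses. They found flavor oscillations although no mixing angle had been introduced. In their examples, however, fractions such as 1/4, 1/6 or 1/3 of the probability end up in the bulk.

Lam and Ng [5] solved the strong-coupling limit for real, unequal couplings and found that only one mass splitting survives. Lam [6] remedied this with a fourth brane neutrino, while Dienes and Hossenfelder [7] displaced the flavors along the extra dimension. Recent analyses of bulk neutrinos [8] take the mixing matrix as an input. In four dimensions, it is known that a Majorana singlet can induce large angles [9,10], that a flavor-blind singlet adds a democratic mass term [10], and that small corrections to degenerate masses can give large mixing [11]. Equalities among mass-matrix elements have also been compared with data [12]. To our knowledge, none of these works determines which oscillation patterns the flavor-blind mechanism can reach.

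Here we shall show that it reaches all of them. We keep the field content of Ref. [4], its flavor-diagonal brane and its flavor-blind coupling. We allow the brane masses to have phases, and for CP-violating patterns we include the bulk Majorana mass of Ref. [2].

Let us first specify the model. The brane neutrinos $\nu_i$, $i=1,2,3$, have mass matrix $D={\rm diag}(m_1,m_2,m_3)$ with $m_i\in\mathbb C$. The bulk fermion lives on an orbifold of radius $R$ and has Majorana mass $\omega/R$, with $0\le\omega<1/2$. With Kaluza-Klein modes labeled by $n\in\mathbb Z$, the symmetric mass matrix is

$$
\mathcal M_{ij}=m_i\delta_{ij},\qquad \mathcal M_{in}=m,\qquad \mathcal M_{nn'}=\frac{n+\omega}{R}\,\delta_{nn'},\tag{1}
$$

where $m$ is real and sums over $n$ are taken symmetrically. The model of Ref. [4] has $\omega=0$. The flavor amplitudes form the $3\times3$ brane block $A(t)$ of $\exp(-i\mathcal M^\dagger\mathcal M t)$, where $t$ is the baseline divided by twice the energy.

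A standard three-flavor pattern is specified by a Hermitian matrix $h$ with eigenvalues $h_1<h_2<h_3$. The eigenvalue differences are the squared-mass splittings, and the eigenvectors $\hat e_k$ form the mixing matrix. The pattern violates CP precisely when

$$
I(h)\equiv{\rm Im}(h_{12}h_{23}h_{31})\ne0,
$$

since $I(h)$ is, up to sign, the Jarlskog invariant $J$ times the product of the three splittings [13]. A shift of $h$ by a real number $s$ is unobservable, as is conjugation by a diagonal phase matrix $P$. We therefore measure the distance between the model and the pattern by

$$
\Delta(h)=\inf_{s,P}\ \sup_{t\ge0}\ \bigl\|A(t)-P^\dagger e^{-i(h+s)t}P\bigr\|.\tag{2}
$$

At every baseline, each oscillation probability is then within $2\Delta$ of its standard value, and at most $2\Delta$ is lost to the bulk. Our main results are the following.

**(A)** *If $I(h)\neq0$ and $0<\omega<1/2$, then for all sufficiently small $R$ there are $m_i,m$ with $\Delta(h)=O(R)$. The three light masses remain bounded as $R\to0$.*

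**(B)** *If $I(h)=0$ and $\omega=0$, then for every $R$ there are $m_i,m$ that make $\Delta(h)$ arbitrarily small.*

**(C)** *If $I(h)\ne0$ and $\omega=0$, then $\Delta(h)$ is bounded away from zero over all $m_i$, $m$ and $R$. The same holds for every lepton-number-conserving bulk with a flavor-blind coupling.*

Statements (A) and (B) carry over to matter. A potential $V(t)$ acts only on the brane, so the amplitude in matter obeys

$$A_V(t)=A(t)-i\int_0^tA(t-t')V(t')A_V(t')\,dt'.$$

By Grönwall's inequality, its error is at most $\Delta(1+\Lambda)e^{\Lambda}$, where $\Lambda=\int\|V\|\,dt$.

To prove these statements we need the spectrum of (1). A Majorana mass eigenstate satisfies $\mathcal Mx=\lambda x^*$ with $\lambda\ge0$, and hence $\mathcal M^\dagger\mathcal Mx=\lambda^2x$. Write its brane part as $a=p+iq$ with $p,q$ real, and set $u=(1,1,1)^T$. The bulk equations give

$$
x_n=\frac{m\,u^Tp}{\lambda-(n+\omega)/R}-\frac{i\,m\,u^Tq}{\lambda+(n+\omega)/R}.\tag{3}
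$$

Summing over $n$ turns the brane equations into the exact real symmetric problem

$$
T(\lambda)\binom pq=\lambda\binom pq,\qquad
T(\lambda)=\begin{pmatrix}{\rm Re}\,D+\sigma_-uu^T&-{\rm Im}\,D\\-{\rm Im}\,D&-{\rm Re}\,D+\sigma_+uu^T\end{pmatrix},\tag{4}
$$

where $\sigma_\pm(\lambda)=\pi m^2R\cot\pi(\lambda R\pm\omega)$. The bulk part of $x$ has squared norm

$$
|\sigma_-'|\,(u^Tp)^2+|\sigma_+'|\,(u^Tq)^2.\tag{5}
$$

Since $T'\le0$, each ordered eigenvalue of $T(\lambda)$ is nonincreasing between poles. It therefore crosses $\lambda$ at most once in such an interval, and the crossing depends continuously on the parameters.

Uniformity in $t$ requires the splittings to be exact, and one tuning argument will serve for both (A) and (B). For $\xi$ in a small fixed cube about the origin of $\mathbb R^3$, let $g=h+\sum_k\xi_k\hat e_k\hat e_k^\dagger$. Suppose that for each $\xi$ we have a model with three normalized mass eigenstates satisfying

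$$
\lambda_k^2=s+h_k+\xi_k+r_k(\xi),\qquad a_k=({\rm phase})\,P^\dagger\hat e_k+O(\epsilon).\tag{6}
$$

Here $s$ and $P$ may depend on $\xi$, the $r_k=O(\epsilon)$ are continuous, and the estimates are uniform on the cube. For small $\epsilon$, the map $\xi\mapsto-r(\xi)$ sends the cube into itself. By Brouwer's theorem it has a fixed point $\xi=O(\epsilon)$, at which $\lambda_k^2=s+h_k$ exactly. All other states together contribute to $A(t)$ a matrix of norm at most $\|1-\sum_ka_ka_k^\dagger\|=O(\epsilon)$. Thus (6) implies $\Delta(h)=O(\epsilon)$.

Let us first consider CP-violating patterns. As in Ref. [2], integrating out the tower for $\omega\neq0$ and small $R$ leaves

$$
M=D+c\,uu^T,\qquad c=-\pi m^2R\cot\pi\omega.\tag{7}
$$

All off-diagonal entries of $M$ are equal, which looks very restrictive. Nevertheless, *every $h$ with $I(h)\neq0$ equals $M^\dagger M$ for such a matrix, up to a shift and a rephasing.*

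To see this, write $M_{ii}=c\zeta_i$. Then

$$
(M^\dagger M)_{ij}=c^2(\zeta_i^*+\zeta_j+1)\quad(i\neq j),\qquad (M^\dagger M)_{ii}=c^2(|\zeta_i|^2+2).\tag{8}
$$

Choose the phase of $\nu_3$ so that $h_{23}>0$. Then choose the phase of $\nu_1$ so that $d\equiv h_{12}-h_{13}$ is real and $d\,(h_{22}-h_{33})\ge0$. With $b\equiv{\rm Im}\,h_{12}={\rm Im}\,h_{13}$, we have $I(h)=-h_{23}\,b\,d$, so neither $b$ nor $d$ vanishes. Now set

$$
\begin{aligned}
c^2&=\frac{h_{23}\,d}{d+h_{22}-h_{33}}>0,\\
{\rm Re}\,\zeta_1&=\frac{{\rm Re}(h_{12}+h_{13})-h_{23}}{2c^2}-\frac12,\qquad
{\rm Re}\,\zeta_{2,3}=\frac{h_{23}\pm d}{2c^2}-\frac12,\\
{\rm Im}\,\zeta_1&=y-\frac{b}{2c^2},\qquad {\rm Im}\,\zeta_2={\rm Im}\,\zeta_3=y+\frac b{2c^2},\\
y&=\frac{h_{22}-h_{11}-c^2\left[({\rm Re}\,\zeta_2)^2-({\rm Re}\,\zeta_1)^2\right]}{2b}.
\end{aligned}\tag{9}
$$

The second and third lines make the off-diagonal entries in (8) equal to those of $h$. The two diagonal differences are

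$$
\begin{aligned}
c^2(|\zeta_2|^2-|\zeta_3|^2)&=d\,(h_{23}/c^2-1)=h_{22}-h_{33},\\
c^2(|\zeta_2|^2-|\zeta_1|^2)&=c^2\left[({\rm Re}\,\zeta_2)^2-({\rm Re}\,\zeta_1)^2\right]+2by=h_{22}-h_{11}.
\end{aligned}
$$

Hence $M^\dagger M=h+s$, as claimed. If the sign of $d$ is held fixed, (9) remains a solution, and is continuous, in a neighborhood of $h$.

We now apply (9) to $g$, take $c<0$, and choose

$$
m_i=c\,(\zeta_i-1),\qquad m^2=\frac{|c|\tan\pi\omega}{\pi R}.\tag{10}
$$

Then $\sigma_\mp(0)=\pm c$, so the eigenvalues of $T(0)$ are plus and minus the singular values of $M$. On any fixed bounded interval of $\lambda\geq0$ we have $T(\lambda)=T(0)+O(R)$ and $\sigma_\pm'=O(R)$. The three largest eigenvalues of $T$ therefore give three masses within $O(R)$ of the singular values of $M$.

By (5), the corresponding states have bulk weight $O(R)$. They obey $Ma_k=\lambda_ka_k^*+O(R)$, and hence $M^\dagger Ma_k=\lambda_k^2a_k+O(R)$. The eigenvalues of $M^\dagger M$ are distinct, so (6) holds with $\epsilon\propto R$. This proves (A).

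The matrix (7) has seven real parameters while a pattern has six, and (9) is only one solution. For a realistic example of another, take $\zeta_1$ real and $\zeta_3=\zeta_2^*$. This $\mu$–$\tau$ reflection symmetry gives $\theta_{23}=45^\circ$ and $\delta_{\rm CP}=\pm90^\circ$ [14]. In the basis $\nu_e$, $(\nu_\mu+\nu_\tau)/\sqrt2$, $i(\nu_\mu-\nu_\tau)/\sqrt2$, the matrix $M$ is real and tridiagonal. Its only constraint is that its $12$ entry is $\sqrt2c$ while its last two diagonal entries sum to $2c$. In terms of signed eigenvalues $\mu_k$ and $M_{ee}=\sum_k|U_{ek}|^2\mu_k$, this reads

$$
\Bigl(\sum_k\mu_k-M_{ee}\Bigr)^2=2\Bigl(\sum_k|U_{ek}|^2\mu_k^2-M_{ee}^2\Bigr).
$$

Take $\sin^2\theta_{12}=0.304$, $\sin^2\theta_{13}=0.0224$, $\Delta m^2_{21}=7.45\times10^{-5}\,{\rm eV}^2$ and $\Delta m^2_{31}=2.514\times10^{-3}\,{\rm eV}^2$ [1]. The constraint is then solved by $\mu_k\approx(33.9,-35.0,60.5)$ meV, with $|M_{ee}|\approx14$ meV. With $\delta_{\rm CP}=-90^\circ$, all six oscillation parameters lie within the $3\sigma$ ranges of Ref. [1]. The mass sum of $0.13$ eV does, however, exceed the tightest cosmological limits.

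Let us next consider CP-conserving patterns. We set $\omega=0$, so that $\sigma_\pm=\sigma=\pi m^2R\cot\pi\lambda R$, and rephase $h$ to be real. If $h$ is diagonal, we take $m=0$. Otherwise its off-diagonal part $h^\circ$ is nonzero and traceless, so at least one of its two extreme eigenvalues is simple. Call this eigenvalue $-\kappa$.

The matrix $\mathcal C=1+h^\circ/\kappa$ is positive semidefinite of rank two, with unit diagonal. It is thus the Gram matrix of three unit vectors in a plane:

$$
h_{ij}=(h_{ii}-\kappa)\,\delta_{ij}+\kappa\,\mathcal C_{ij},\qquad \mathcal C_{ij}=\cos(\phi_i-\phi_j).\tag{11}
$$

Because the eigenvalue is simple, $\kappa$ and the $\phi_i$ can be chosen to depend continuously on $h$ locally.

The angles $\phi_i$ will be supplied by the phases of the brane masses. Choose a mass $\mu>0$ with $\kappa\sin\theta>0$, where $\theta=2\pi\mu R$, and take

$$
m_i=\Bigl(\mu+\frac{h_{ii}-\kappa}{2\mu}\Bigr)e^{-2i\phi_i},\qquad m^2=\frac{\kappa\tan\pi\mu R}{2\pi\mu R}.\tag{12}
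$$

Then $\sigma(\mu)=\kappa/2\mu$. Our small parameter is

$$
\epsilon\equiv|\sigma'(\mu)|=\frac{\kappa}{2\mu^2}\,\frac{\theta}{\sin\theta},\tag{13}
$$

and in particular $\mu^{-2}=O(\epsilon)$. After the rephasing $a_i\to e^{i\phi_i}a_i$, the matrix in (4) becomes

$$
T=\begin{pmatrix}|D|+\sigma\mathcal C&\sigma\mathcal S\\-\sigma\mathcal S&-|D|+\sigma\mathcal C\end{pmatrix},\qquad \mathcal S_{ij}=\sin(\phi_i-\phi_j).
$$

Consider a window $|\lambda-\mu|\le{\rm const}/\mu$. Across it, $2\pi\lambda R$ changes by $O(\epsilon|\sin\theta|)$. The logarithmic derivatives of $\sigma$ and $\sigma'$ are bounded by $4\pi R/|\sin2\pi\lambda R|$, so both functions are constant in the window up to a relative error $O(\epsilon)$.

Using (11) and (12) with $g$ in place of $h$, the upper block of $T$ is then $\mu+[g+O(\epsilon)]/2\mu$. The off-diagonal blocks are $O(1/\mu)$, and the diagonal blocks are separated by approximately $2\mu$. Their mixing changes eigenvalues by $O(\mu^{-3})$ and eigenvectors by $O(\mu^{-2})$. Since the bulk weight (5) is $O(\epsilon)$, we obtain (6) with $s=\mu^2$. At fixed $R$, taking $\mu\to\infty$ with $|\sin\theta|=1$ gives $\epsilon=\pi|\kappa|R/\mu\to0$. This proves (B).

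We shall also need the leakage of each flavor in this solution. Let $N$ be the matrix with columns $a_k$, and define

$$
\epsilon_i=1-(NN^\dagger)_{ii}.\tag{14}
$$

The matrix $1-N^\dagger N$ is the Gram matrix of the bulk parts (3). Let $w_k=\sum_ie^{i\phi_i}N_{ik}$ in the rephased basis, where $N$ is within $O(\epsilon)$ of the real orthogonal matrix with columns $\hat e_k$. Then

$$
{\rm Re}\,(1-N^\dagger N)_{kl}=-{\rm Re}(w_k^*w_l)\,\frac{\sigma(\lambda_k)-\sigma(\lambda_l)}{\lambda_k-\lambda_l}=\epsilon\,\hat e_k^T\mathcal C\hat e_l+O(\epsilon^2),
$$

with a derivative understood for $k=l$. In $1-NN^\dagger=N(1-N^\dagger N)N^{-1}$, the antisymmetric imaginary part drops out of the diagonal at leading order. Hence $\epsilon_i=\epsilon+O(\epsilon^2)$ for all three flavors.

We now show that CP violation cannot be obtained in this way. After diagonalizing its Dirac masses, a general lepton-number-conserving bulk has mass terms

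$$
\tfrac12\sum_im_i\nu_i\nu_i+\sum_{i,n}Y_{in}\nu_i\psi_n+\sum_nK_n\psi_n\chi_n+{\rm h.c.},\qquad K_n\ge0.\tag{15}
$$

Here $\nu$ and $\chi$ carry lepton number $+1$, and $\psi$ carries $-1$. This form allows any number of bulk fields and any geometry. We assume $\sum_n|Y_{in}|^2/(1+K_n^2)<\infty$, so that all sums below converge. A flavor-blind coupling has $Y_{in}=y_n$. The model (1) with $\omega=0$ is the case $K_n=n/R$, $y_0=m$, $y_{n>0}=\sqrt2m$.

For a flavor-blind coupling, let $f(z)=\sum_n|y_n|^2/(z-K_n^2)$. Eliminating $\psi$ and $\chi$ shows that the brane block $G$ of $(z-\mathcal M^\dagger\mathcal M)^{-1}$ satisfies

$$
G^{-1}=z(1-fuu^T)-D^\dagger(1-fuu^T)^{-1}D=z-D^\dagger D-\alpha\,uu^T-\beta\,vv^\dagger,
$$

where $\alpha=zf$, $\beta=f/(1-3f)$ and $v=D^\dagger u$.

Suppose that $\Delta(h)\to0$ along a sequence of such models. We pass to subsequences freely, and absorb the limit of $P$ into $h$. Set $z=s+i$ in some fixed unit. Since $G(z)=-i\int_0^\infty e^{izt}A(t)\,dt$, we have $G\to(i-h)^{-1}$, or

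$$
D^\dagger D-s+\alpha\,uu^T+\beta\,vv^\dagger\ \longrightarrow\ h.\tag{16}
$$

The shift $s$ is bounded below, since $s\to-\infty$ would force $G\to0$. Define

$$
f_1=\sum_n\frac{|y_n|^2}{|z-K_n^2|^2},\qquad f_2=\sum_n\frac{|y_n|^2K_n^2}{|z-K_n^2|^2}.
$$

Then $f=z^*f_1-f_2$, while ${\rm Im}\,\alpha=-f_2$ and ${\rm Im}\,\beta=-f_1/|1-3f|^2$. These imaginary parts have the same sign and $h$ is Hermitian, so (16) requires

$$
f_2\to0,\qquad \frac{f_1|v|^2}{|1-3f|^2}\to0.\tag{17}
$$

There are three cases.

1. *$f$ stays away from zero.* Then $|z|f_1=|f|(1+o(1))$, and (17) gives $|\beta|^2|v|^2=o(|\alpha|)$. Also $|\beta|\geq|f|/(1+3|f|)$ stays away from zero, so $|\beta||v|^2=o(|\alpha|)$. By (16), all off-diagonal entries of $h$ equal the real number $\lim\alpha$.

2. *$f\to0$ and $s$ is bounded.* Then $\alpha,\beta\to0$, and the diagonal of (16) keeps the $m_i$ bounded. Hence $h$ is diagonal.

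3. *$f\to0$ and $s\to\infty$.* The diagonal of (16) gives $|m_i|^2=s(1+o(1))$. The off-diagonal entries are therefore $\alpha[1+e^{i\vartheta_{ij}}+o(1)]$, with $\vartheta_{ij}=\arg m_j-\arg m_i$. Since $\vartheta_{12}+\vartheta_{23}+\vartheta_{31}=0$, the three brackets cannot all tend to zero. Thus $\alpha$ has a finite real limit, and $h_{12}h_{23}h_{31}=\lim 8\alpha^3\prod\cos(\vartheta_{ij}/2)$ is real.

In each case $I(h)=0$. This proves (C), with no assumption about the coupling strength or the spectrum.

Finally, let us ask how small the leakage can be at a given mass scale. We now allow *arbitrary* couplings $Y_{in}$ in (15). Take any three orthonormal Majorana mass eigenstates with masses $\lambda={\rm diag}(\lambda_k)$, the largest being $\bar\lambda>0$. Let $N$, $N_\psi$ and $N_\chi$ collect their components. Define $\epsilon_i$ by (14), and suppose that $\tau=\sum_i\epsilon_i<1$, which excludes Dirac neutrinos. As is usual for nonunitary mixing [15], write $N=\rho U$ with $\rho>0$ and $U$ unitary. Let $H=U\lambda^2U^\dagger$, and let $J$ be the Jarlskog invariant of $U$.

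**(D)** *For $i\ne j$,*

$$
2|H_{ij}|\le\bar\lambda^2\left[\Bigl(\frac{1+\tau^2}{1-\tau}\Bigr)^2-1\right].\tag{18}
$$

*If $\tau\le1/10$, then also*

$$
|H_{ij}|\le2\bar\lambda^2\bigl(\sqrt{\epsilon_i\epsilon_j}+6\tau^2\bigr),\qquad |J|\le4\tau^2.\tag{19}
$$

*Conversely, let $h$ be real, and let $\eta_i>0$ satisfy $2\sqrt{\eta_i\eta_j}>|h_{ij}|$ for all $i\neq j$. For all large $\mu$ there is a model (15) with $H=\mu^2+h$ and $\epsilon_i=\eta_i/\mu^2$.*

The proof rests on the fact that only $D$ violates lepton number. If $\mathsf L$ is the lepton-number matrix, then $\mathcal M\mathsf L+\mathsf L\mathcal M=2D\oplus0$. Evaluating this between the three eigenstates gives

$$
N^TDN=\lambda-\lambda N_\psi^\dagger N_\psi-(N_\psi^\dagger N_\psi)^T\lambda.\tag{20}
$$

Put $M=U^*\lambda U^\dagger$, so that $H=M^\dagger M$. Put also $B=UN_\psi^\dagger N_\psi U^\dagger$ and $C=UN_\chi^\dagger N_\chi U^\dagger$. Then $B,C\geq0$, and

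$$
\rho^TD\rho=M-MB-B^TM,\qquad \rho^2=1-B-C.\tag{21}
$$

Equivalently, $D=Q^TMQ-(B\rho^{-1})^TM(B\rho^{-1})$, where

$$
Q=(1-B)\rho^{-1}=1+\left[S+\tfrac12(1-\rho)^2\right]\rho^{-1},\qquad S=\tfrac12(C-B).
$$

Let $\|\cdot\|_1$ be the trace norm and $\rho_0=\sqrt{1-\tau}$. We have $\|B\|_1\le\tau$, $\|S\|_1\le\tau/2$, $\rho\ge\rho_0$ and $\|1-\rho\|_1\le1-\rho_0$. It follows that

$$
\|Q-1\|_1\le\rho_0^{-1}-1,\qquad\|Q-1-S\|_1\le\rho_0^{-1}-1-\tau/2.
$$

With $E=D-M$ and $\gamma=\tau(1+\tau)/(1-\tau)$, these bounds give $\|E\|_1\le\bar\lambda\gamma$ and $\|E-MS-S^TM\|_1\le\bar\lambda(\gamma-\tau)$. Replacing $M$ by $D-E$, we obtain

$$
E=DS+S^TD+F,\qquad\|F\|_1\le\bar\lambda(\gamma-\tau+\gamma\tau).\tag{22}
$$

Equation (18) now follows from $2|H_{ij}|\le\|H-D^\dagger D\|_1\le\bar\lambda^2(2\gamma+\gamma^2)$.

Next insert (22) into $H=(D-E)^\dagger(D-E)$. Cauchy–Schwarz gives $|S_{ij}|\le\frac12\sqrt{\epsilon_i\epsilon_j}$, and $\|D\|\le\bar\lambda(1+\gamma)$. Hence

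$$
|H_{ij}|\le\bar\lambda^2\left[2(1+\gamma)^2\sqrt{\epsilon_i\epsilon_j}+2(1+\gamma)(\gamma-\tau+\gamma\tau)+\gamma^2\right].
$$

For $\tau\le1/10$ we have $\gamma\le1.223\,\tau$ and $\gamma-\tau+\gamma\tau\le3.45\,\tau^2$. Together with $\sqrt{\epsilon_i\epsilon_j}\le\tau/2$, this yields the first bound in (19).

For the second bound, rephase so that $D\ge0$. Choose units in which its largest entry is $m_i=1$, and write its smallest entry as $m_j=1-\delta$, with $j\neq i$. Then $\bar\lambda\le1/(1-\gamma)$, so $\|E\|\le1.4\tau$ and $\|F\|\le4\tau^2$.

The numbers $z_k=U_{ik}U_{jk}^*$ are the sides of a unitarity triangle of area $|J|/2$. A triangle fills at most half of its bounding rectangle, so

$$
|J|\le\max_k|{\rm Re}\,z_k|\,\max_k|{\rm Im}\,z_k|.\tag{23}
$$

Each column of $U$ obeys $DU_k-\lambda_kU_k^*=EU_k$. Eliminating $\lambda_k$ between rows $i$ and $j$ gives

$$
|\delta\,{\rm Re}\,z_k+i(2-\delta)\,{\rm Im}\,z_k|\le1.4\tau.
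$$

If $\delta\ge1/2$, then (23) gives $|J|\le(1.4\tau)^2/[\delta(2-\delta)]\le3\tau^2$.

If $\delta<1/2$, we use the imaginary part of the column equation,

$$
(D+\lambda_k-{\rm Re}\,E)\,{\rm Im}\,U_k=({\rm Im}\,E)\,{\rm Re}\,U_k.
$$

Since $\lambda_k\ge1-\delta-\|E\|$, the matrix on the left is at least $1-2.8\tau\ge0.72$. By (22), ${\rm Im}\,E=[D,{\rm Im}\,S]+{\rm Im}\,F$ has norm at most $\delta\tau/2+4\tau^2$. Therefore

$$
|{\rm Im}\,z_k|\le\|{\rm Im}\,U_k\|\le\frac{\delta\tau/2+4\tau^2}{0.72},\qquad|{\rm Re}\,z_k|\le\min\Bigl(\frac12,\frac{1.4\tau}\delta\Bigr).
$$

The product is at most $3.75\,\tau^2$, which completes (19).

For the converse, note first that every solution of (21) with diagonal $D$ and with $B,C,\rho>0$ comes from a model with three Dirac singlets. Take $N_\psi=B^{1/2}U$ and $N_\chi=C^{1/2}U$, and define the coupling and Dirac mass matrices by

$$
Y=(N^*\lambda-DN)N_\psi^{-1},\qquad K^T=N_\chi^*\lambda N_\psi^{-1}.
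$$

The $\nu$ and $\chi$ rows of the eigenvalue equation hold by construction. The $\psi$ row, multiplied on the left by $N_\psi^T$, is (20).

Now the three numbers $h_{ij}/(2\sqrt{\eta_i\eta_j})$ define a point in the open cube $(-1,1)^3$. Each vertex of this cube is the off-diagonal part of $\pm\varsigma\varsigma^T$ for a vector of signs $\varsigma$. Write the point as a convex combination of the vertices and the origin, representing the origin as $\frac12\mathbb 1-\frac12\mathbb 1$ and giving it positive weight. Collecting the terms of each sign and rescaling gives real positive definite $B_0,C_0$ with

$$
(B_0+C_0)_{ii}=\eta_i,\qquad 2(B_0-C_0)_{ij}=h_{ij}\quad(i\ne j).
$$

Set $M=(\mu^2+h)^{1/2}$, $B=B_0/\mu^2+\Xi$ and $C=C_0/\mu^2-\Xi$, where $\Xi$ is real and symmetric with zero diagonal. The off-diagonal part of $D$ in (21) is then affine in $\Xi$, and equals $O(\mu^{-3})-2\mu[1+O(\mu^{-2})]\,\Xi$. It vanishes for some $\Xi=O(\mu^{-4})$, which preserves the positivity of $B$ and $C$. This proves (D).

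The flavor-blind solution (12) comes very close to this optimum. Let $p_1\ge p_2\ge p_3$ be the moduli of the off-diagonal entries of a real $h$. By (D), the smallest possible value of $\max_i\epsilon_i$ is asymptotically $p_1/2\mu^2$. By (13), the flavor-blind model gives $\kappa/2\mu^2$ when $\kappa>0$ and $\mu R\ll1$. If $h_{12}h_{23}h_{31}>0$, the characteristic equation of $h^\circ$ is

$$
(\kappa-p_1)\left[\kappa(\kappa+p_1)-2p_2p_3\right]=\kappa(p_2-p_3)^2.
$$

Since $\kappa\geq p_1$, it follows that $\kappa/p_1-1\le(p_2-p_3)^2/[2(p_1^2-p_2p_3)]$.

With the parameters quoted earlier, $\sin^2\theta_{23}=0.48$ and $\delta_{\rm CP}=180^\circ$, the product is positive and $(p_1,p_2,p_3)\approx(1.202,0.289,0.231)\times10^{-3}\,{\rm eV}^2$. The flavor-blind leakage is then $6\times10^{-4}\,{\rm eV}^2/\mu^2$ at leading order. No lepton-number-conserving bulk improves this coefficient by more than $0.13\%$.

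The same bounds show why the bulk Majorana mass matters in practice. In solution (12), the mass probed by neutrinoless double beta decay is $|m_1|\approx\mu$. Even the weakest form of the KamLAND-Zen limit, $0.122$ eV [16], then corresponds to a leakage of about $4\%$. For arbitrary couplings in (15), inserting $|H_{\mu\tau}|\approx1.2\times10^{-3}\,{\rm eV}^2$ into (18) gives $\tau>0.19$ if $\bar\lambda\le0.06$ eV. Independently of the mass scale, (19) and $|J|\approx0.0336\,|\sin\delta_{\rm CP}|$ [1] give $\tau\ge0.09\,|\sin\delta_{\rm CP}|^{1/2}$. Solution (10) is subject to none of these bounds, and its leakage vanishes with $R$ at fixed masses.

In summary, a flavor-diagonal brane and one flavor-blind bulk neutrino can reproduce any nondegenerate three-flavor oscillation pattern to any accuracy. The large losses in the examples of Ref. [4] are thus not intrinsic to the mechanism. The massless bulk of that paper gives exactly the CP-conserving patterns, and a bulk Majorana mass gives all the others. These are tree-level existence results: the brane masses are adjusted to the pattern, and we have not analyzed astrophysical limits on the Kaluza-Klein tower. They imply that three-flavor oscillation parameters alone can never exclude bulk-mediated mixing. Tests of the mechanism must involve the absolute neutrino masses, lepton-number violation, or the tower itself.

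**References**

[1] I. Esteban, M.C. Gonzalez-Garcia, M. Maltoni, I. Martinez-Soler, J.P. Pinheiro and T. Schwetz, arXiv:2612.27390.

[2] K.R. Dienes, E. Dudas and T. Gherghetta, *Nucl. Phys.* **B557** (1999) 25, hep-ph/9811428.

[3] N. Arkani-Hamed, S. Dimopoulos, G. Dvali and J. March-Russell, hep-ph/9811448.

[4] K.R. Dienes and I. Sarcevic, *Phys. Lett.* **B500** (2001) 133, hep-ph/0008144.

[5] C.S. Lam and J.N. Ng, hep-ph/0104129.

[6] C.S. Lam, hep-ph/0110142.

[7] K.R. Dienes and S. Hossenfelder, hep-ph/0607112.

[8] A. de Giorgi, D. Pasari and J. Turner, arXiv:2512.02101; A. de Giorgi and D. Pasari, arXiv:2609.10668.

[9] K.R.S. Balaji, A. Pérez-Lorenzana and A.Yu. Smirnov, hep-ph/0101005.

[10] A.Yu. Smirnov and R. Zukanovich Funchal, hep-ph/0603009.

[11] K.R.S. Balaji, A.S. Dighe, R.N. Mohapatra and M.K. Parida, hep-ph/0001310; P.H. Chankowski, A. Ioannisian, S. Pokorski and J.W.F. Valle, hep-ph/0011150.

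[12] M. Frigerio and A.Yu. Smirnov, hep-ph/0202247; S. Dev, R.R. Gautam and L. Singh, arXiv:1303.3092.

[13] C. Jarlskog, *Phys. Rev. Lett.* **55** (1985) 1039.

[14] P.F. Harrison and W.G. Scott, hep-ph/0210197; W. Grimus and L. Lavoura, hep-ph/0305309.

[15] E. Fernández-Martínez, M.B. Gavela, J. López-Pavón and O. Yasuda, hep-ph/0703098.

[16] KamLAND-Zen Collaboration, arXiv:2406.11438.
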